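# A Céa lemma for low-rank time stepping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the solution of an evolution equation stays close to matrices or tensors of rank $r$. Can a time-stepping method of comparable rank follow it? Projector splitting and fixed-rank SVD truncation can both fail to do so. We prove that one change to the truncation suffices: subtract the first discarded singular value from the retained ones. With $N$ steps and working rank $O(r\log N)$, the error is at most a constant times the sum of the time-discretization error and the distance of the solution from rank-$r$ trajectories. No tangent-space condition, spectral gap or truncation tolerance is involved. For uniformly parabolic equations, a blockwise version gives such a bound with mesh-independent constants, no step-size restriction and no linear solves. For a class of linear hyperbolic schemes with analytic data, a nearly optimal mesh-independent bound holds under the CFL condition of the full scheme. The results hold in all tree tensor formats. For this truncation rule, the factor $\log N$ is necessary up to $\log\log N$.

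## 1. Introduction

Zhang and Hu [1] studied the projector-splitting integrator [2] for two prototypes of kinetic equations, $u_t+a(v)u_x=0$ and $u_t=a(v)u_{xx}$. They proved $L^2$-stability for CFL number $\nu\le 1/3$ in the first case, and unconditional stability of a hybrid scheme in the second.

For a consistent linear scheme, stability implies convergence. A low-rank scheme is nonlinear, and a bound on its norm does not control its error. What one wants is an analogue of Céa's lemma: *if the solution has a good low-rank approximation, then the method finds one, with constants independent of the mesh and of the step size.*

### Previous results

**Tangent-space methods.** Kieri, Lubich and Walach [3] proved a first-order error bound for projector splitting that is independent of small singular values. Higher-order bounds of this kind are known for other integrators [4, 5], although not for Strang projector splitting, where they are false [6]. These bounds assume that the vector field is almost tangent to the low-rank manifold. That assumption does not follow from approximability of the solution [7, Remark 7.2]. The constants also grow exponentially with the Lipschitz constant of the vector field.

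**Mesh-independent bounds.** These are listed as an open problem in the review [8, Section 8]. They are known when the stiff part is separable, under a tangent-space condition on the remainder [9]. Hu and Yu [10] obtained them for implicit step-and-truncate schemes, including semilinear parabolic and Vlasov–Poisson equations. Their general estimate is in terms of the sum of prescribed truncation tolerances, rather than the approximability of the solution at a given rank.

**Near-optimal ranks.** Bachmayr and Faldum [11] achieve these for parabolic problems with a global adaptive space-time method. Bachmayr, Dolbeault and Sachsenmaier [12] use iterative soft thresholding on time subintervals of length $h$; see [13] for tensors. The rank bounds in [12] contain a factor $h^{-3}$, so that method is designed for long subintervals. Most recently, Dolbeault, Sachsenmaier and Zoccolan [14] obtained near-optimal ranks for matrix differential equations by embedding recompressions and resets in an explicit integrator. We therefore claim no priority for near-optimal ranks in non-stiff matrix problems.

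### What is new

We prove the following results, which to our knowledge are new.

1. A fixed-rank truncation, applied identically at every step, transfers the stability estimate of a one-step scheme to its low-rank version, relative to *every* rank-$r$ trajectory (Theorem 1).
2. Low-rank time stepping satisfies a mesh-independent Céa lemma for strongly monotone parabolic problems. The principal part may be non-separable, time-dependent and nonlinear (Theorem 2).
3. A mesh-independent, nearly optimal bound holds for a class of hyperbolic schemes. It includes the Lax–Friedrichs scheme of [1] in the full range $\nu\le1$ (Theorem 3).

Section 7 shows that the standard fixed-rank methods have no such property, and that the losses in Theorem 1 are nearly sharp.

Shrinking by the first discarded value is the idea of the Misra–Gries and Frequent Directions algorithms [15, 16]. Their analysis relies on the updates being nonnegative or positive semidefinite. Our updates are arbitrary and depend on earlier errors. The main new tool is an inequality for the nuclear norm (Lemma 5) that replaces positivity. Soft thresholding of tree tensors is due to Bachmayr and Schneider [17].

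## 2. The method and the results

Let $\mathcal H=\mathbb K^{I_1\times\dots\times I_d}$, where $\mathbb K=\mathbb R$ or $\mathbb C$ and the sets $I_i$ are finite. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_*$ for the nuclear norm and $\|\cdot\|_{\rm op}$ for the operator norm.

Fix a family $\mathcal T$ of $E\ge1$ nonempty proper subsets of $\{1,\dots,d\}$, any two of which are nested or disjoint. For $\mu\in\mathcal T$, let $Y^\mu$ be the matricization of $Y$ whose rows are indexed by the modes in $\mu$. Put
$$\operatorname{rank}Y=\max_{\mu\in\mathcal T}\operatorname{rank}Y^\mu .$$
This covers matrices ($E=1$), tensor trains ($E=d-1$), Tucker tensors ($E=d$) and hierarchical tensors ($E=2d-3$). Singular values $\sigma_i$ are listed in decreasing order and padded with zeros.

Let $S^\mu_\alpha$ replace each singular value $\sigma$ of $Y^\mu$ by $\max(\sigma-\alpha,0)$.

**Definition.** The *shrinkage* $\mathcal S_R$ runs through $\mu\in\mathcal T$ in a fixed order and applies $S^\mu_{\alpha_\mu}$, where $\alpha_\mu$ is the $(R+1)$-st singular value of the $\mu$-matricization of the current tensor.

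For a matrix $B=\sum_i\sigma_iu_iv_i^*$, this is
$$\mathcal S_RB=\sum_{i\le R}(\sigma_i-\sigma_{R+1})\,u_iv_i^* .$$

Let $h=T/N$ and $t_n=nh$. Given an initial value $A_0$ and the one-step maps $\Phi_n:\mathcal H\to\mathcal H$ of a full-rank scheme, the method is
$$Y_0=\mathcal S_RA_0,\qquad Y_{n+1}=\mathcal S_R\Phi_n(Y_n).\tag{1}$$
As with any step-and-truncate method, (1) can be run in factored form when $\Phi_n$ is built from short sums of Kronecker products. For matrices, shrinkage costs the same as SVD truncation.

In Sections 2–6 we assume that $r\ge1$, $\ell\ge0$ and
$$R\ge18E^2r\,(5+\log N),\qquad\text{and we put}\qquad \eta:=4E\sqrt{r/R}<\tfrac12.\tag{2}$$
A *rank-$r$ trajectory* is any sequence $X_0,\dots,X_N$ of tensors of rank at most $r$. The algorithm uses only $R$.

### General one-step schemes

**Theorem 1.** *Let each $K_n$ be a Kronecker product of $d$ matrices of operator norm at most one, for example the identity. Suppose that*
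$$\operatorname{Lip}(\Phi_n)\le1+\ell h,\qquad \operatorname{Lip}(\Phi_n-K_n)\le Lh .$$
*Then (1) satisfies, for every rank-$r$ trajectory and all $n\le N$,*
$$\|Y_n-X_n\|\le(1+\eta)\exp\big(\eta+(\ell+\eta L)t_n\big)\Big(\|A_0-X_0\|+\sum_{k<n}\|\Phi_k(X_k)-X_{k+1}\|\Big).\tag{3}$$
*Consequently, for any $A_1,\dots,A_N\in\mathcal H$,*
$$\max_n\|Y_n-A_n\|\le4\exp\big((\ell+\eta L)T\big)\Big((1+LT)\,\varepsilon_r+\sum_{n<N}\|\Phi_n(A_n)-A_{n+1}\|\Big),\tag{4}$$
*where*
$$\varepsilon_r=\inf\Big\{\|Z_0\|+\sum_{n<N}\|Z_{n+1}-K_nZ_n\|\ :\ (A_n-Z_n)_n\text{ is a rank-}r\text{ trajectory}\Big\}.$$

Setting $\eta=0$ in (3) gives exactly the stability estimate of the full-rank scheme.

For example, let $A$ solve $\dot A=F(t,A)$ with $F$ smooth and Lipschitz, and let $\Phi_n$ be an explicit Runge–Kutta method of order $p$. Taking $K_n=I$ and $A_n=A(t_n)$ in (4) gives
$$\max_n\|Y_n-A(t_n)\|\le C\Big(h^p+\inf_{\operatorname{rank}X(t)\le r}\|A-X\|_{W^{1,1}(0,T;\mathcal H)}\Big).$$
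If the usual tangent-space assumption holds along a dynamical low-rank solution $X(t)$ starting near $A_0$, this infimum is small by Gronwall's inequality. The converse fails (Section 7).

Choosing best approximations at each time shows also that
$$\varepsilon_r\le2\sum_{n\le N}\operatorname{dist}(A_n,\{\operatorname{rank}\le r\}).$$
Thus decay of the singular values of the solution is by itself enough for an error bound.

The factors $K_n$ absorb separable stiff terms. Strang splitting for a Schrödinger equation with a real bounded potential $V$ has $\ell=0$ and $L=\|V\|_\infty$ on every mesh.

### Parabolic problems

Partition $I_1\times\dots\times I_d$ into *boxes*, meaning Cartesian products of subsets of the $I_i$. Let $\mathcal S_R^\square$ apply $\mathcal S_R$ separately to the subtensor on each box. Let $\mathcal X_r$ be the set of sequences $X_0,\dots,X_N$ whose subtensors on the boxes all have rank at most $r$. This set contains every rank-$r$ trajectory.

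Let $W$ multiply each box by a positive constant, and set
$$\|Y\|_V=\|W^{1/2}Y\|,\qquad\|Y\|_{V'}=\|W^{-1/2}Y\|.$$
Assume that $F$ is continuous and that, with $0<m\le M$,
$$\begin{aligned}\operatorname{Re}\langle F(t,Y)-F(t,Z),Y-Z\rangle&\le-m\|Y-Z\|_V^2+\ell\|Y-Z\|^2,\\ \|F(t,Y)-F(t,Z)\|_{V'}&\le M\|Y-Z\|_V .\end{aligned}\tag{5}$$
Write $\partial Z_n=(Z_{n+1}-Z_n)/h$. The discrete version of the natural parabolic norm is
$$|||Z|||^2=\max_n\|Z_n\|^2+h\sum_{n\le N}\|Z_n\|_V^2+h\sum_{n<N}\|\partial Z_n\|_{V'}^2 .$$

**Theorem 2.** *(a) Assume (5) and $\eta\le m/(22M)$. Let $A\in H^2(0,T;\mathcal H)$ solve $\dot A=F(t,A)$, and put $A_n=A(t_n)$. With $\gamma=M^2/m$, define*
$$Y_0=\mathcal S_R^\square A_0,\qquad Y_{n+1}=\mathcal S_R^\square\Big(Y_n+h(I+\gamma hW)^{-1}F(t_n,Y_n)\Big).\tag{6}$$
*Then, with no restriction on $h$,*
$$\begin{aligned}\Big(\max_n\|Y_n-A_n\|^2&+h\sum_{n<N}\|Y_n-A_n\|_V^2\Big)^{1/2}\\&\le C\exp(\ell T)\Big(\inf_{X\in\mathcal X_r}|||A-X|||+h\|\dot A\|_{L^2(V)}+h\|\ddot A\|_{L^2(V')}\Big),\end{aligned}$$
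*where $C$ depends only on $m$ and $M$.*

*(b) Let $F(t,Y)=-\mathcal LY+f(t)$, with $\mathcal L$ self-adjoint and $mW\preceq\mathcal L\preceq MW$. Let $\Phi_n$ be a consistent Runge–Kutta method whose stability function satisfies $|\varrho(-z)|<1$ for $0<z\le\infty$, such as a Radau IIA method of any order. Let $A_{n+1}=\Phi_n(A_n)$, and let $Y_n$ be given by (1) with $\mathcal S_R^\square$ in place of $\mathcal S_R$. There are $\eta_0,C>0$, depending only on $m$, $M$ and $\varrho$, such that $\eta\le\eta_0$ implies*
$$\max_n\|Y_n-A_n\|\le C\inf_{X\in\mathcal X_r}|||A-X||| .$$

The inverse in (6) is a multiplication by one scalar per box, so (6) requires no linear solves. This stabilization is in the spirit of Douglas and Dupont [18].

**Example.** Consider the Fourier–Galerkin discretization of $u_t=\nabla\cdot a(t,x,\nabla u)+f$ on the $d$-torus, where $a$ is uniformly Lipschitz and strongly monotone in its last argument. Let level $0$ be the box $\max_i|k_i|\le1$. For $j\ge1$, let level $j$ be the set $2^{j-1}<\max_i|k_i|\le2^j$, split into $d$ boxes according to the first $i$ with $|k_i|>2^{j-1}$.

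Take $W=4^j$ on level $j$. Then $W/4\le1+|k|^2\le(d+1)W$, so $\|\cdot\|_V$ is equivalent to the $H^1$ norm, and (5) holds with mesh-independent constants. The sides of the boxes grow geometrically. For matrices, the total storage is therefore $O(R(|I_1|+|I_2|))$, as for a single rank-$R$ matrix.

The parabolic prototype of [1], with $a(v)$ bounded above and away from zero, satisfies (5) in the same way, using dyadic boxes in the $x$-frequency alone.

### Hyperbolic problems

Let $\kappa_i:I_i\to[1,\infty)$ be frequency weights and put $\kappa(k)=\max_i\kappa_i(k_i)$. We regard these functions as diagonal operators. Consider linear schemes $\Phi_n=I+h\mathcal L_n$ with the following properties, for some $\beta\ge1$.

- **(H1)** $\|\Phi_n\|_{\rm op}\le1+\ell h$ and $h\kappa\le\beta$.
- **(H2)** Each row and column of $\mathcal L_n$ has at most $\beta$ nonzero entries. If the entry $(k,l)$ is nonzero, then its modulus is at most $\beta\kappa(l)$, and $|\kappa_i(k_i)-\kappa_i(l_i)|\le\beta$ for all $i$.

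Define the analytic norm $\|Y\|_{(\rho)}^2=\sum_i\|\exp(\rho\kappa_i)Y\|^2$.

**Theorem 3.** *Assume (H1) and (H2). Let $A_{n+1}=\Phi_nA_n$, with $\|A_0\|_{(\rho)}\le G$ for some $0<\rho\le1$. Suppose that $0<\varepsilon\le G$ and that, for some rank-$r$ trajectory, $Z_n=A_n-X_n$ satisfies*
$$\|Z_0\|+\sum_{n<N}\big(\|Z_{n+1}-Z_n\|+h\|\kappa Z_n\|\big)\le\varepsilon .$$
*Then (1) satisfies*
$$\max_n\|Y_n-A_n\|\le C\varepsilon\,(3G/\varepsilon)^{C\eta/\rho},$$
*where $C$ depends only on $d$, $\beta$, $\ell$ and $T$.*

Fix $\rho$, $G$ and any $\vartheta>0$. A rank $O(r\log N)$ then gives error $O(\varepsilon^{1-\vartheta})$. A rank $O(r\log N+r\log^2(3G/\varepsilon))$ gives error $O(\varepsilon)$. The mesh enters only through $\log N$.

**Example.** Take the period to be $2\pi$. In the Fourier basis in $x$ and the eigenbasis of the velocity matrix, the Lax–Friedrichs scheme of [1] is diagonal, with entries
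$$1-\nu(1-\cos k\Delta x)-\mathrm i\nu_j\sin k\Delta x,\qquad|\nu_j|\le\nu=\lambda_{\max}h/\Delta x .$$
For $\nu\le1$ these have modulus at most one and differ from $1$ by at most $2\lambda_{\max}h|k|$. So (H1) and (H2) hold with $\kappa_1=1+|k|$ and $\kappa_2=1$.

More generally, consider a periodic scheme
$$\Phi=I+hc_0(x)+\frac h{\Delta x}\sum_sc_s(x)(\tau_s-I),$$
with a fixed stencil of grid shifts $\tau_s$ and bounded $h/\Delta x$. If the coefficients are trigonometric polynomials of bounded degree and size, then (H2) holds in the Fourier basis. Theorem 3 applies whenever $\|\Phi\|_{\rm op}\le1+\ell h$. Shrinkage commutes with unitary changes of basis in each mode, so (1) can be run on grid values.

## 3. Two lemmas

The first lemma collects known facts about thresholding; see [17], and [10] for the analogue of (b) for SVD truncation.

**Lemma 4.** *Let $Y'=S_\alpha^\mu Y$.*

*(a) $\sigma_i((Y')^{\mu'})\le\sigma_i(Y^{\mu'})$ for all $i$ and all $\mu'\in\mathcal T$. In particular, $\operatorname{rank}\mathcal S_RY\le R$.*

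*(b) $\|DY'\|\le\|DY\|$ for every linear operator $D$ acting on a single mode.*

*(c) If $\operatorname{rank}X\le r$, then $\|Y'-X\|\le\|Y-X\|+\sqrt r\,\alpha$.*

*Proof.* The SVD gives $(Y')^\mu=CY^\mu=Y^\mu C'$. Here $C$ is a contraction acting on the modes in $\mu$, and $C'$ is a contraction acting on the other modes.

If $\mu\subseteq\mu'$ or $\mu\cap\mu'=\emptyset$, then $C$ acts on only one side of the $\mu'$-matricization. If $\mu'\subseteq\mu$, then $C'$ does. This proves (a). One of $C,C'$ acts on modes other than that of $D$ and so commutes with $D$, which proves (b).

The map $S_\alpha^\mu$ is the proximal map of $Y\mapsto\alpha\|Y^\mu\|_*$ [19], so it is nonexpansive. Since $\|S^\mu_\alpha X-X\|\le\sqrt r\,\alpha$, (c) follows. ∎

The second lemma says that translation by a low-rank matrix, however large, has little effect on differences of nuclear norms. The triangle inequality would give a constant of the order of the square root of the dimension.

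**Lemma 5.** *Let $X$ be a matrix of rank at most $r$, and put $\chi(P)=\|P+X\|_*-\|P\|_*$. Let $0<\delta\le1$ and $\Lambda=5+\log(1/\delta)$. Then, for all matrices $P_0,P_1$ of the same size as $X$,*
$$|\chi(P_1)-\chi(P_0)|\le2\sqrt{r\Lambda}\,\|P_1-P_0\|+\delta\sqrt r\,\|P_0\| .$$

*Proof.* We may assume $c:=\max(\|P_0\|,\|P_1\|)>0$. Put
$$a=\frac{\delta c}{2\sqrt r},\qquad b=c\sqrt{2/r},\qquad\lambda=\log(1/\delta).$$

*Step 1: smoothing.* Let
$$f(P)=\sum_i\Big(\sqrt{\sigma_i(P)^2+a^2}-a\Big),\qquad\tilde\chi(P)=f(P+X)-f(P).$$
Then $\|P\|_*-f(P)=\sum_i\omega(\sigma_i(P))$, where $\omega(\sigma)=\sigma+a-\sqrt{\sigma^2+a^2}$ increases from $0$ to $a$. Weyl's inequalities give $\sigma_{i+r}(P+X)\le\sigma_i(P)$ and $\sigma_{i+r}(P)\le\sigma_i(P+X)$. Hence
$$|\chi(P)-\tilde\chi(P)|\le ra\qquad\text{for all }P.\tag{7}$$

*Step 2: a resolvent formula.* The function $f$ is smooth. Its gradient for the real Frobenius inner product is
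$$\nabla f(P)=P(P^*P+a^2)^{-1/2}=\frac2\pi\int_0^\infty Q_s(P)\,ds,$$
where
$$Q_s(P)=P(P^*P+t^2)^{-1},\qquad t=\sqrt{a^2+s^2}.$$
In particular, $\|\nabla f(P)\|_{\rm op}\le1$.

The matrix $Q_s(P)$ is the upper right block of
$$\begin{pmatrix}tI&-P\\P^*&tI\end{pmatrix}^{-1}.$$
Replacing $P$ by $P+X$ changes the block matrix, and hence its inverse, by a matrix of rank at most $2r$. Therefore $D_s:=Q_s(P+X)-Q_s(P)$ has rank at most $2r$.

*Step 3: two bounds for $D_s$.* Let $\|P\|\le c$. The singular values of $Q_s$ have the form $\sigma/(\sigma^2+t^2)\le1/(2t)$. Thus
$$\|D_s\|_*\le\frac{2r}{\sqrt{a^2+s^2}}.\tag{8}$$

For the second bound, put $\sigma_i'=\sigma_i(P+X)$. The Eckart–Young theorem gives $\sum_{i>r}(\sigma_i')^2\le c^2$. Split $Q_s(P+X)=Q'+Q''$, where $Q'$ consists of the terms belonging to $\sigma'_1,\dots,\sigma'_r$. Both $Q''$ and $Q_s(P)$ have Frobenius norm at most $c/s^2$.

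The sum of the $2r$ largest singular values is a norm. It is bounded by $\|\cdot\|_*$ and by $\sqrt{2r}\,\|\cdot\|$, and on $D_s$ it equals the nuclear norm. Hence
$$\|D_s\|_*\le\sum_{i\le r}\frac{\sigma_i'}{(\sigma_i')^2+s^2}+\frac{2\sqrt{2r}\,c}{s^2}.\tag{9}$$

*Step 4: integration.* Use (8) for $s\le b$ and (9) for $s\ge b$. This gives
$$\|\nabla\tilde\chi(P)\|_*\le\frac2\pi\Big(2r\operatorname{arsinh}\frac ba+\frac{\pi r}2+2r\Big).$$
Since $b/a=2\sqrt2/\delta$, we have $\operatorname{arsinh}(b/a)\le\log(3+2\sqrt2)+\lambda\le2+\lambda$. It follows that $\|\nabla\tilde\chi(P)\|_*\le r(5+\frac43\lambda)$. Together with $\|\nabla\tilde\chi(P)\|_{\rm op}\le2$, this yields
$$\|\nabla\tilde\chi(P)\|^2\le r\big(10+\tfrac83\lambda\big).$$
Integrate along the segment from $P_0$ to $P_1$ and use (7):
$$|\chi(P_1)-\chi(P_0)|\le\sqrt{r(10+\tfrac83\lambda)}\,\|P_1-P_0\|+\delta\sqrt r\,c .$$
Finally, $c\le\|P_0\|+\|P_1-P_0\|$. The inequality $(x+1)^2\le\frac32x^2+3$ gives
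$$\Big(\sqrt{10+\tfrac83\lambda}+1\Big)^2\le18+4\lambda\le4\Lambda,$$
which completes the proof. ∎

## 4. The one-step inequality and the proof of Theorem 1

Shrinking by $\alpha$ raises the Frobenius distance to a rank-$r$ tensor by at most $\sqrt r\,\alpha$. It lowers the nuclear norm of the iterate by at least $R\alpha$. By Lemma 5, it lowers the nuclear norm of the *error* by a comparable amount. A small multiple of that nuclear norm can therefore compensate for all the truncations.

Define
$$\psi(e)=\frac{2\sqrt r}R\sum_{\mu\in\mathcal T}\|e^\mu\|_* .$$
By the Cauchy–Schwarz inequality,
$$\psi(e)\le\eta\|e\|\qquad\text{if }\operatorname{rank}e\le R+r.\tag{10}$$

**Proposition 6.** *Let $\operatorname{rank}X\le r$ and $\operatorname{rank}e\le R+r$, and let $\Delta\in\mathcal H$ be arbitrary. Put $e^+=\mathcal S_R(X+e+\Delta)-X$. Then*
$$\|e^+\|+\psi(e^+)\le\|e+\Delta\|+\psi(e)+\eta\|\Delta\|+\frac\eta N\|e\| .\tag{11}$$

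*Proof.* Put $B=X+e+\Delta$ and $Y=\mathcal S_RB$. Let $\alpha_\mu$ be the thresholds used and $\alpha=\sum_\mu\alpha_\mu$. Lemma 4(c) gives
$$\|e^+\|\le\|e+\Delta\|+\sqrt r\,\alpha.\tag{12}$$

By Lemma 4(a), the $\mu$-th thresholding removes a tensor whose $\mu$-singular values are at most $\min(\alpha_\mu,\sigma_i(B^\mu))$. Since $X+e$ has rank at most $R+2r$,
$$\sum_{i>R+2r}\sigma_i(B^\mu)^2\le\|\Delta\|^2 .$$
The removed tensor therefore has norm at most $\sqrt{R+2r}\,\alpha_\mu+\|\Delta\|$. As $e^+-e=\Delta+Y-B$, we get
$$\|e^+-e\|\le\sqrt{R+2r}\,\alpha+(E+1)\|\Delta\| .\tag{13}$$

The $\mu$-th thresholding subtracts $\alpha_\mu$ from each of the first $R$ singular values and sets the others to zero. The other thresholdings do not increase these singular values. Thus
$$\|Y^\mu\|_*\le\sum_{i\le R}\sigma_i(B^\mu)-R\alpha_\mu\le\|(X+e)^\mu\|_*+\sqrt R\,\|\Delta\|-R\alpha_\mu .\tag{14}$$

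Let $\chi$ be the function of Lemma 5 for the matrix $X^\mu$. Then
$$\|(e^+)^\mu\|_*-\|e^\mu\|_*=\|Y^\mu\|_*-\|(X+e)^\mu\|_*+\chi(e^\mu)-\chi((e^+)^\mu).$$
Apply (14) and Lemma 5 with $\delta=1/N$, and sum over $\mu$:
$$\sum_\mu\big(\|(e^+)^\mu\|_*-\|e^\mu\|_*\big)\le-R\alpha+E\sqrt R\,\|\Delta\|+2E\sqrt{r\Lambda}\,\|e^+-e\|+\frac{E\sqrt r}N\|e\| .$$
By (2), we have $2E\sqrt{r\Lambda}\le\sqrt{2R/9}$ and $R+2r\le9R/8$. So (13) bounds the third term on the right by $\frac R2\alpha+E\sqrt R\,\|\Delta\|$. Multiplying by $2\sqrt r/R$ and using $2Er/R\le\eta$ gives
$$\psi(e^+)-\psi(e)\le-\sqrt r\,\alpha+\eta\|\Delta\|+\frac\eta N\|e\| .$$
Adding (12) proves (11). ∎

**Proof of Theorem 1.** Put
$$e_n=Y_n-X_n,\qquad u_n=\|e_n\|+\psi(e_n),\qquad\zeta_n=\Phi_n(X_n)-X_{n+1}.$$
Proposition 6 with $e=0$ gives
$$u_0\le(1+\eta)\|A_0-X_0\|.\tag{15}$$

The map $K_n$ multiplies every matricization on both sides by contractions. It therefore increases neither the rank, nor the norm, nor $\psi$. Apply Proposition 6 with
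$$X=X_{n+1},\qquad e=K_ne_n,\qquad\Delta=\Phi_n(Y_n)-\Phi_n(X_n)-K_ne_n+\zeta_n .$$
Here $\|e+\Delta\|\le(1+\ell h)\|e_n\|+\|\zeta_n\|$ and $\|\Delta\|\le Lh\|e_n\|+\|\zeta_n\|$. Hence
$$u_{n+1}\le\Big(1+\ell h+\eta Lh+\frac\eta N\Big)u_n+(1+\eta)\|\zeta_n\|,$$
and (3) follows by iteration.

For (4), put $Z_n=A_n-X_n$ and $\varepsilon=\|Z_0\|+\sum_n\|Z_{n+1}-K_nZ_n\|$. Then $\|Z_n\|\le\varepsilon$, and
$$\|\zeta_n\|\le\|\Phi_n(A_n)-A_{n+1}\|+\|Z_{n+1}-K_nZ_n\|+Lh\|Z_n\| .$$
Insert this in (3), use $(1+\eta)\exp(\eta)\le3$ and the triangle inequality, and take the infimum over $X$. ∎

## 5. Proof of Theorem 2

In a parabolic problem, the term $\eta\|\Delta\|$ in (11) is large at high frequencies. The dissipation is large there too. Applying (11) box by box allows the dissipation to absorb this term, even when the equation couples all the boxes.

Let $\Theta$ multiply each box by a constant in $(0,1]$, and put $|Y|_\pm=\|\Theta^{\pm1/2}Y\|$. Note that $|Y|_+\le\|Y\|\le|Y|_-$.

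**Proposition 7.** *Let $a,b>0$. Suppose that for all $n,Y,Z$, the tensors $e=Y-Z$ and $g=\Phi_n(Y)-\Phi_n(Z)-e$ satisfy*
$$\|e+g\|^2+a|e|_+^2\le(1+2\ell h)\|e\|^2,\qquad|g|_-\le b|e|_+ .\tag{16}$$
*Suppose also that $\eta(8b+3b^2)\le a/2$. Then (1), with $\mathcal S_R^\square$ in place of $\mathcal S_R$, satisfies for every $X\in\mathcal X_r$*
$$\max_n\|Y_n-X_n\|^2+\sum_{n<N}|Y_n-X_n|_+^2\le C\exp(2\ell T)\Big(\|A_0-X_0\|^2+\sum_{n<N}|\zeta_n|_-^2\Big).$$
*Here $\zeta_n=\Phi_n(X_n)-X_{n+1}$, and $C$ depends only on $a$ and $b$.*

*Proof.* Put $e_n=Y_n-X_n$, $g=\Phi_n(Y_n)-\Phi_n(X_n)-e_n$ and $\Delta=g+\zeta_n$.

Fix one box. Let $x,y,z$ be the norms of the restrictions of $e_n$, $e_n+\Delta$ and $\Delta$ to this box. Let $u$ and $u^+$ be the values of $\|\cdot\|+\psi$ on the restrictions of $e_n$ and $e_{n+1}$. Proposition 6 gives
$$u^+\le y+q+\eta z,\qquad q:=u-x+\eta x/N .$$
By (10), $0\le q\le2\eta x\le x$. Also $y\le x+z$. Consequently,
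$$\begin{aligned}(u^+)^2&\le(x+q)^2+y^2-x^2+2qz+2\eta z(2x+z)+\eta^2z^2\\&\le(1+\eta/N)^2u^2+y^2-x^2+8\eta xz+3\eta z^2 .\end{aligned}$$

Let $U_n$ be the sum of $u^2$ over all boxes, so that $U_n\ge\|e_n\|^2$. Summing and using the Cauchy–Schwarz inequality gives
$$U_{n+1}\le(1+\eta/N)^2U_n+\|e_n+\Delta\|^2-\|e_n\|^2+8\eta|e_n|_+|\Delta|_-+3\eta|\Delta|_-^2 .$$
Write $v=|e_n|_+$ and $w=|\zeta_n|_-$. By (16), $|\Delta|_-\le bv+w$ and
$$\|e_n+\Delta\|^2-\|e_n\|^2\le2\ell h\|e_n\|^2-av^2+2(1+b)vw+w^2 .$$
The total coefficient of $v^2$ is $-a+\eta(8b+3b^2)\le-a/2$. Young's inequality for the terms in $vw$ now gives
$$U_{n+1}+\frac a4|e_n|_+^2\le\big((1+\eta/N)^2+2\ell h\big)U_n+C|\zeta_n|_-^2 .$$
Applying (15) on each box gives $U_0\le(1+\eta)^2\|A_0-X_0\|^2$. Iteration proves the claim. ∎

**Proof of Theorem 2(a).** Put $P_h=I+\gamma hW$, $\hat Y=P_h^{1/2}Y$ and $\Theta=\gamma hWP_h^{-1}$. Shrinkage is positively homogeneous. Hence this change of variables commutes with $\mathcal S_R^\square$, and it also preserves $\mathcal X_r$. We have
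$$|\hat Y|_+^2=\gamma h\|Y\|_V^2,\qquad|\hat Y|_-^2=(\gamma h)^{-1}\|P_hY\|_{V'}^2 .$$

Let $e=Y-Z$, $g=hP_h^{-1}(F(t_n,Y)-F(t_n,Z))$ and $b=m/M$. Since $M/\gamma=b$ and $m/\gamma=b^2$, assumption (5) gives
$$|\hat g|_-\le b|\hat e|_+,\qquad2\operatorname{Re}\langle\hat e,\hat g\rangle\le2\ell h\|\hat e\|^2-2b^2|\hat e|_+^2 .$$
As $\|\hat g\|\le|\hat g|_-$, condition (16) holds in the new variables with $a=b^2$. Since $b\le1$, the assumption $\eta\le b/22$ implies $\eta(8b+3b^2)\le a/2$. So Proposition 7 applies.

Let $X\in\mathcal X_r$ and $Z_n=A_n-X_n$. The defect satisfies
$$|\hat\zeta_n|_-^2=\frac h\gamma\|F(t_n,X_n)-P_h\partial X_n\|_{V'}^2,$$
and
$$\begin{aligned}F(t_n,X_n)-P_h\partial X_n={}&\big[F(t_n,X_n)-F(t_n,A_n)\big]+\partial Z_n+\gamma W(Z_{n+1}-Z_n)\\&+\big[\dot A(t_n)-\partial A_n\big]-\gamma W(A_{n+1}-A_n).\end{aligned}$$
The $V'$-norm of this expression is at most
$$(M+\gamma)\|Z_n\|_V+\gamma\|Z_{n+1}\|_V+\|\partial Z_n\|_{V'}+\int_{t_n}^{t_{n+1}}\big(\|\ddot A\|_{V'}+\gamma\|\dot A\|_V\big)\,dt .$$
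Also $\|\hat Z_0\|^2=\|Z_0\|^2+\gamma h\|Z_0\|_V^2$. Therefore
$$\|\hat Z_0\|^2+\sum_{n<N}|\hat\zeta_n|_-^2\le C\Big(|||Z|||^2+h^2\|\dot A\|_{L^2(V)}^2+h^2\|\ddot A\|_{L^2(V')}^2\Big).$$
Proposition 7, the bound $\|Y\|\le\|\hat Y\|$ and the triangle inequality finish the proof. ∎

**Proof of Theorem 2(b).** Let $\phi(z)=z/(1+z)$ and $\Theta=\phi(hW)$. We have $\varrho(-z)=1-z+O(z^2)$ at zero and $|\varrho(-z)|<1$ on $(0,\infty]$. Hence there are $c_1,c_2>0$ with
$$1-\varrho(-z)^2\ge c_1\phi(z),\qquad|1-\varrho(-z)|\le c_2\phi(z)\qquad(z\ge0).$$
Since $\phi(h\mathcal L)=I-(I+h\mathcal L)^{-1}$ and inversion reverses the Loewner order,
$$\min(m,1)\,\Theta\preceq\phi(h\mathcal L)\preceq\max(M,1)\,\Theta .$$
The linear part of $\Phi_n$ is the self-adjoint operator $Q=\varrho(-h\mathcal L)$. It satisfies
$$I-Q^2\succeq a\Theta,\qquad-b\Theta\preceq I-Q\preceq b\Theta,$$
with $a=c_1\min(m,1)$ and $b=c_2\max(M,1)$. The second relation says that $\|\Theta^{-1/2}(I-Q)\Theta^{-1/2}\|_{\rm op}\le b$. So (16) holds with $\ell=0$.

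With $Z_n=A_n-X_n$, the defect is $\zeta_n=(Z_{n+1}-Z_n)+(I-Q)Z_n$. We have $|(I-Q)Z_n|_-^2\le b^2h\|Z_n\|_V^2$. For any tensor $D$,
$$|D|_-^2=\|D\|^2+h^{-1}\|D\|_{V'}^2\le h\|D\|_V^2+2h^{-1}\|D\|_{V'}^2 .$$
Taking $D=Z_{n+1}-Z_n$ shows that $\sum_n|\zeta_n|_-^2\le C|||Z|||^2$. Apply Proposition 7 and the triangle inequality. ∎

## 6. Proof of Theorem 3

We first show that the computed solution stays analytic, using the classical device of a decreasing radius of analyticity. This reduces the effective Lipschitz constant from $O(1/\Delta x)$ to $O(\log(3G/\varepsilon))$.

*Step 1: propagation of analyticity.* Put $w_s(k)^2=\sum_i\exp(2s\kappa_i(k_i))$, so that $\|Y\|_{(s)}=\|w_sY\|$. Let $0<s\le1$. If the entry $(k,l)$ of $\mathcal L_n$ is nonzero, then (H2) gives
$$\frac1{1+\beta}\le\frac{\kappa(k)}{\kappa(l)}\le1+\beta,\qquad\Big|\frac{w_s(k)}{w_s(l)}-1\Big|\le s\exp(\beta).$$
Write $w_s\Phi_nw_s^{-1}=\Phi_n+\mathcal E$, so that $\mathcal E_{kl}=h(\mathcal L_n)_{kl}\,(w_s(k)/w_s(l)-1)$.

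A matrix with at most $\beta$ nonzero entries in each row and column has operator norm at most $\beta$ times the largest modulus of an entry. Hence
$$\|\mathcal L_n\kappa^{-1}\|_{\rm op}\le\beta^2,\qquad\|\kappa^{-1/2}\mathcal E\kappa^{-1/2}\|_{\rm op}\le Chs,\qquad\|\kappa^{1/2}(2\Phi_n+\mathcal E)\kappa^{-1/2}\|_{\rm op}\le C,$$
with $C=C(\beta)$. The last bound uses $h\kappa\le\beta$. For $f=w_sY$, it follows that
$$\begin{aligned}\|\Phi_nY\|_{(s)}^2&=\|\Phi_nf\|^2+\operatorname{Re}\langle\mathcal Ef,(2\Phi_n+\mathcal E)f\rangle\\&\le(1+\ell h)^2\big(\|f\|^2+C_1hs\|\kappa^{1/2}f\|^2\big),\end{aligned}$$
with $C_1=C_1(\beta)$. For $s'\ge s$,
$$w_{s'}^2\ge w_s^2+2(s'-s)\kappa\exp(2s\kappa)\ge w_s^2\big(1+2(s'-s)\kappa/d\big).$$
Choose $s'=s\exp(ch)$ with $c=C_1d/2$. Then
$$\|\Phi_nY\|_{(s)}\le(1+\ell h)\|Y\|_{(s')}.$$
By Lemma 4(b), shrinkage does not increase these norms. Induction with the radii $\rho\exp(-ct_n)$ gives
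$$\|Y_n\|_{(\rho_*)},\ \|A_n\|_{(\rho_*)}\le\exp(\ell T)\,G,\qquad\rho_*:=\rho\exp(-cT).\tag{17}$$

*Step 2: frequency splitting.* Let $\Omega=\rho_*^{-1}\log(3G/\varepsilon)\ge1/\rho_*$. The function $x\exp(-\rho_*x)$ decreases for $x\ge\Omega$, and $w_{\rho_*}\ge\exp(\rho_*\kappa)$. Treat the indices with $\kappa\le\Omega$ and $\kappa>\Omega$ separately, and use (17):
$$\|\kappa(Y_n-A_n)\|\le\Omega\big(\|Y_n-A_n\|+\exp(\ell T)\varepsilon\big).$$
Since $\|Z_n\|\le\varepsilon$, the error $e_n=Y_n-X_n$ satisfies
$$\|\kappa e_n\|\le\Omega\big(\|e_n\|+2\exp(\ell T)\varepsilon\big)+\|\kappa Z_n\| .\tag{18}$$

*Step 3: the error recursion.* The defect is
$$\zeta_n=\Phi_nX_n-X_{n+1}=Z_{n+1}-Z_n-h\mathcal L_nZ_n .$$
Apply Proposition 6 with $X=X_{n+1}$, $e=e_n$ and $\Delta=h\mathcal L_ne_n+\zeta_n$. Here
$$\|e+\Delta\|\le(1+\ell h)\|e_n\|+\|\zeta_n\|,\qquad\|\Delta\|\le\beta^2h\|\kappa e_n\|+\|\zeta_n\| .$$
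By (18), the quantity $v_n=\|e_n\|+\psi(e_n)+2\exp(\ell T)\varepsilon$ satisfies
$$v_{n+1}\le\Big(1+\ell h+\frac\eta N+\eta\beta^2\Omega h\Big)v_n+2\|Z_{n+1}-Z_n\|+2\beta^2h\|\kappa Z_n\| .$$
By (15), $v_0\le C\varepsilon$. Hence
$$\|Y_n-A_n\|\le v_n\le C\varepsilon\exp(\eta\beta^2\Omega T)=C\varepsilon\,(3G/\varepsilon)^{\eta\beta^2T/\rho_*}.\qquad∎$$

## 7. Sharpness

In this section $R\ge1$ is arbitrary, $\mathcal H=\mathbb R^{(R+1)\times(R+1)}$ and $K_n=I$.

### The standard fixed-rank methods fail

This type of example is well known. Let $T=1$ and $A(t)=\operatorname{diag}(s,\dots,s,t)$ with $s>0$. The vector field is the constant $F=\operatorname{diag}(0,\dots,0,1)$, so $\ell=L=0$. Also $\varepsilon_1\le s\sqrt R$.

The field is normal to the rank-$R$ manifold at $A(0)$. Dynamical low-rank approximation and projector splitting therefore stay at $A(0)$. Their error at time $1$ equals $1$, however small $s$ is.

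Euler's method with SVD truncation to rank $R$ also stays at $A(0)$ when $s=2h$. Its error is then at least $N\varepsilon_1/(2\sqrt R)$. So a bound like (4) for fixed-rank SVD truncation requires $R\gtrsim N^2$.

### The logarithm is necessary for shrinkage

**Proposition 8.** *Let $N$ be even and $N^{1/(2R+1)}\ge6\sqrt R$. There is a sequence $A_n$ such that (1), with $\Phi_n(Y)=Y+A_{n+1}-A_n$, satisfies*
$$\|Y_N-A_N\|\ge\tfrac14N^{1/(2R+1)},\qquad\text{while}\qquad\varepsilon_2\le4\sqrt R .$$
*Thus (4) with $r=2$ and any constant independent of $N$ and $R$ requires $R\gtrsim\log N/\log\log N$.*

*Proof.* Let $q=N^{-1/(2R+1)}$, $x=(q,q^2,\dots,q^R)^\top$ and $D=\frac12\operatorname{diag}(x_i^2)$. Let $H$ be the strictly lower triangular $R\times R$ matrix with $H_{ij}=2q^{i-j}$ for $i>j$. Put $B=(I+H)D$. Then
$$B+B^\top=xx^\top,\qquad\|B\|\le1,\qquad\|H\|\le3q\sqrt R\le\tfrac12,\qquad\sigma_R(B)\ge\alpha:=q^{2R}/4 .$$

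Let $B=OP$ be the polar decomposition. We bound $O-I$ by a Sylvester-equation argument, as in [20]. The identities $D=(I+H)^{-1}OP$ and $P=D(I+H^\top)O$ give
$$(O-I)P+D(O-I)=C_1P+DC_2,\qquad C_1=H(I+H)^{-1}O,\quad C_2=-H^\top O .$$
Multiply on the right by an orthogonal matrix $U$ that diagonalizes $P$. Each entry of $(O-I)U$ is then a convex combination of the corresponding entries of $C_1U$ and $C_2U$. Hence $\|O-I\|\le\|C_1\|+\|C_2\|\le3\|H\|$. So $J=O-O^\top$ satisfies $\|J\|\le18q\sqrt R$.

Let $\pi_n=n\bmod2$ and define
$$A_n=\big(B-\pi_nxx^\top+\lfloor n/2\rfloor\alpha J\big)\oplus(n\alpha).$$
Then $Y_0=B\oplus0$. Suppose $n$ is even and $Y_n=B\oplus0$. The next two steps both use the threshold $\alpha$:
$$(-B^\top)\oplus\alpha\ \xrightarrow{\ \mathcal S_R\ }\ (-B^\top+\alpha O^\top)\oplus0,\qquad(B+\alpha O)\oplus\alpha\ \xrightarrow{\ \mathcal S_R\ }\ B\oplus0 .$$
Therefore $Y_N=B\oplus0$, and $\|Y_N-A_N\|\ge N\alpha=1/(4q)$.

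The rank-two trajectory $X_n=(-\pi_nxx^\top)\oplus(n\alpha)$ gives
$$\varepsilon_2\le\|B\|+\tfrac N2\alpha\|J\|\le1+\tfrac94\sqrt R\le4\sqrt R.\qquad∎$$

### The rate $\eta L$ in (3) has the right order

Let $U_1=\operatorname{diag}(1,0,\dots,0)$ and $U_2=R^{-1/2}\operatorname{diag}(0,1,\dots,1)$. Let $Q$ rotate the plane spanned by $U_1,U_2$ through the angle $Lh\le\pi/2$ and fix its orthogonal complement. The map $\Phi(Y)=U_1+Q(Y-U_1)$ is an isometry with $\operatorname{Lip}(\Phi-I)\le Lh$. The rank-one trajectory $X_n=U_1$ has zero defect.

For small $s>0$, one step of (1) maps $(1-s)U_1$ to $(1-s')U_1$, where
$$s'=\big(\cos Lh+R^{-1/2}\sin Lh\big)s .$$
The amplification of sufficiently small errors over $[0,T]$ therefore tends to $\exp(LT/\sqrt R)$ as $h\to0$. For $r=E=1$, this equals $\exp(\eta LT/4)$.

## 8. Limitations

The guarantees concern the shrinkage schemes (1) and (6). By Section 7, they are false for projector splitting itself. The numerical constants in the rank conditions are large and have not been optimized, and we report no experiments. Theorem 2(b) does not bound the cost of the implicit stages. The mesh-independent results do not cover degenerate diffusion, general hyperbolic problems with non-analytic data, or the nonlinear Vlasov–Poisson system.
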